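\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FR}{\mathrm{F}_{R\text{-module}}}
\newcommand{\EC}{\mathcal{EC}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\title{Tree properties of existentially closed fields with a submodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of d'Elb\'ee, Kaplan and Neuhauser that the category of existentially closed fields with a distinguished submodule, over any fixed integral domain, is NSOP$_1$ and TP$_2$. Both properties are checked from their definitions. For NSOP$_1$, a pigeonhole argument and a computation in an ultrapower take the place of the Kim--Pillay style criterion and of higher amalgamation.
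\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integral domain $R$, and consider fields containing $R$ together with a predicate $P$ for an $R$-submodule. Such a structure is existentially closed when passing to a larger one never makes a new quantifier-free condition solvable. These structures play the role that algebraically closed fields play among fields, and one would like to know where they stand in Shelah's classification.

In \cite{dE}, d'Elb\'ee treated finite $R$. In that case the existentially closed models form an elementary class, whose theory is NSOP$_1$ and not simple. For infinite $R$ the class is not elementary, but it can be studied as a category, using the versions of SOP$_1$ and TP$_2$ that Haykazyan and Kirby \cite{HK} introduced for exponential fields. In this setting d'Elb\'ee, Kaplan and Neuhauser proved that, for every $R$, the category is TP$_2$ and NSOP$_1$ \cite[Theorems 4.2 and 4.9]{DKN}.

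Their proof of TP$_2$ uses a geometric description of the existentially closed models. Their proof of NSOP$_1$ applies a Kim--Pillay style criterion \cite[Theorem 6.4]{HK}, adapted from Chernikov and Ramsey \cite{CR}, to a relation called weak independence. This requires strong finite character and the independence theorem. The latter is derived from $3$-amalgamation, which in turn rests on higher amalgamation in algebraically closed fields and on a result of Shelah about stable systems.

This paper proves the same two theorems without any of those ingredients. For TP$_2$ (Theorem~\ref{tp2}), we write the whole array, with all its realizations, in one field of rational functions. For NSOP$_1$ (Theorem~\ref{nsop1}), we place the tree in a countable model. There are more branches than definable sets, so some branch cannot be definably separated from the nodes that leave it to the right (Lemma~\ref{branch}). We show that a failure of separation gives a common solution of two existential formulas (Proposition~\ref{amalgam}), and this solution contradicts SOP$_1$. The algebra for which \cite{DKN} uses stable systems becomes a subtraction of two coordinates in an ultrapower. We do not reprove the further results of \cite{DKN} on existentially closed models and on independence relations.

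Several ideas come from earlier work. The formula with TP$_2$ is that of \cite{DKN}. Amalgamating predicates by taking their sum, and the condition in Lemma~\ref{coheir}(2), which is the additive part of weak independence, come from \cite{dE,DKN}. That NSOP$_1$ only requires the amalgamation of coheirs is due to Chernikov and Ramsey \cite[\S5]{CR}, and comparing two coheirs of one type goes back to Kaplan and Ramsey \cite{KR}. Closest to our use of Lemma~\ref{branch} is a construction of Hanson \cite[\S1]{Han}, who obtains two such coheirs over a countable model from the comb tree property, without indiscernibles. Counting criteria for SOP$_1$ were given by Casanovas and Kim \cite{CK}.

\section{Preliminaries}

This section recalls the definitions of \cite{HK,DKN} and the textbook facts that we use.

\subsection{Existentially closed models}

Let $T$ be a consistent inductive theory. A model $M\vDash T$ is \emph{existentially closed} if every existential sentence over $M$ that holds in a model of $T$ extending $M$ holds in $M$. It is an \emph{amalgamation base} if any two models of $T$ extending $M$ embed over $M$ in a third. A \emph{JEP-refinement} of $T$ is a consistent inductive theory $T'\supseteq T$ with the joint embedding property, all of whose existentially closed models are existentially closed models of $T$. We write $\EC(T)$ for the category of existentially closed models of $T$ and embeddings.

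\begin{fact}[{see \cite[Chapters 6 and 8]{Hod}}]\label{ec}
Every model of $T$ extends to an existentially closed model. If $M\vDash T$ is existentially closed, then $M$ is an amalgamation base, and every model of $T$ extending $M$ embeds over $M$ in an elementary extension of $M$.
\end{fact}

\subsection{Tree properties}

Suppose that $T$ also has the joint embedding property. A set of formulas over $E\vDash T$ is \emph{consistent} if it is realized in a model of $T$ extending $E$. We write $\unlhd$ for the initial segment relation, and $\eta0,\eta1$ for the two successors of $\eta\in2^{<\omega}$.

\begin{definition}\label{trees}
Let $\phi(x,y)$ be existential. Call an existential formula $\psi(y_1,y_2)$ an \emph{inconsistency witness} for $\phi$ if $T$ refutes the sentence
\[
\chi_{\phi,\psi}:\quad \exists x\,y_1y_2\,\bigl(\psi(y_1,y_2)\land\phi(x,y_1)\land\phi(x,y_2)\bigr).
\]
\begin{enumerate}
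\item The formula $\phi$ has \emph{TP$_2$} if there are an inconsistency witness $\psi$ and tuples $(a_{i,j})_{i,j<\omega}$ in an amalgamation base $E\vDash T$ such that $\{\phi(x,a_{i,\sigma(i)}):i<\omega\}$ is consistent for each $\sigma\in\omega^\omega$, and $E\vDash\psi(a_{i,j},a_{i,k})$ whenever $j\ne k$.
\item The formula $\phi$ has \emph{SOP$_1$} if there are an inconsistency witness $\psi$ and tuples $(a_\eta)_{\eta\in2^{<\omega}}$ in an amalgamation base $E\vDash T$ such that $\{\phi(x,a_{\sigma|j}):j<\omega\}$ is consistent for each $\sigma\in2^\omega$, and $E\vDash\psi(a_{\eta1},a_\nu)$ whenever $\eta0\unlhd\nu$.
\end{enumerate}
The category $\EC(T)$ is \emph{TP$_2$} if some existential formula has TP$_2$, and \emph{NSOP$_1$} if none has SOP$_1$.
\end{definition}

\subsection{Finite satisfiability and ultrapowers}

Let $M\prec C$. A set of formulas over $C$, in any number of variables, is \emph{finitely satisfiable in $M$} if each finite part is satisfied in $C$ by a tuple from $M$. Such a set extends to a complete type over $C$ that is finitely satisfiable in $M$: take an ultrafilter containing the solution sets in $M$ of its formulas. All types in this paper are ordinary first-order types.

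We identify a structure with its diagonal copy in any ultrapower. By \L o\'s's theorem, $M\prec C$ implies $M^\U\prec C^\U$. Moreover, $\tp(M^\U/C)$ is finitely satisfiable in $M$, because a formula over $C$ that holds of $[f]$ holds of some value $f(i)$.

\section{Amalgamation of fields with a submodule}

From now on $R$ is an integral domain. In this section we prove the one amalgamation result that we need.

\begin{definition}
The language $L_{R;P}$ consists of the ring language, constants for the elements of $R$, and a unary predicate $P$. The theory $\FR$ consists of the field axioms, the quantifier-free diagram of $R$, and axioms saying that $P$ is an additive subgroup closed under multiplication by each $r\in R$.
\end{definition}

Thus a model $N$ extends a model $M$ when $M$ is a subfield of $N$ over $R$ and $P_N\cap M=P_M$.

\begin{lemma}\label{coheir}
Let $M\prec C\prec D\vDash\FR$ and $M\prec A\prec D$. Suppose that $\tp(A/C)$ is finitely satisfiable in $M$. Then
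\begin{enumerate}
\item $A$ and $C$ are linearly disjoint over $M$, that is, multiplication gives an isomorphism $A\otimes_MC\to A[C]$;
\item $P_D\cap(A+C)=P_A+P_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By finite satisfiability, elements of $C$ that satisfy a nontrivial linear relation over $A$ satisfy one over $M$. This is (1). For (2), suppose that $\alpha+\gamma\in P_D$ with $\alpha\in A$ and $\gamma\in C$. There is $m\in M$ with $m+\gamma\in P_D$, and then $\alpha+\gamma=(\alpha-m)+(m+\gamma)\in P_A+P_C$. The other inclusion is clear.
\end{proof}

\begin{proposition}\label{amalgam}
Let $M,B,C$ be elementary substructures of $N\vDash\FR$ with $B\cap C=M$. Let $\phi(y)$ and $\psi(y)$ be existential formulas over $B$ and $C$ respectively, with $|y|=n$, and put
\[
X=\{m\in M^n:N\vDash\phi(m)\},\qquad Y=\{m\in M^n:N\vDash\psi(m)\}.
\]
Suppose that every subset of $M^n$ that is definable in $M$ with parameters and contains $Y$ meets $X$. Then $\phi(y)\land\psi(y)$ is realized in a model of $\FR$ extending $N$.
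\end{proposition}

\begin{proof}
We realize the two formulas separately and then identify the realizations.

\emph{Realizing $\phi$.} The definable sets containing $Y$ are closed under finite intersections and all meet $X$. So some ultrafilter $\U$ on $M^n$ contains them all and contains $X$. Work in $N^\U$, put $A=M^\U$, and let $a\in A^n$ be the class of the identity map of $M^n$. Then $B^\U\vDash\phi(a)$. Also, every formula in $\tp(a/M)$ has a solution in $Y$, since otherwise its negation would define a set in $\U$.

Let $W$ be the $R$-submodule $B^\U+N$ of $N^\U$. We claim that
\begin{equation}\label{key}
W\cap C^\U=A+C.
\end{equation}
Indeed, suppose that $[f]+e\in C^\U$, where $f$ takes values in $B$ and $e\in N$. Then $I=\{i:f(i)+e\in C\}$ belongs to $\U$. Fix $i_0\in I$. For all $i\in I$ we have $f(i)-f(i_0)\in B\cap C=M$, so
\[
[f]+e=\bigl([f]-f(i_0)\bigr)+\bigl(f(i_0)+e\bigr)\in A+C.
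\]
The other inclusion is clear.

\emph{Realizing $\psi$.} Let $p(y,z)$ be the type over $M$ of $a$ followed by an enumeration of $A$. If $\theta(y,z')\in p$, with $z'$ a finite part of $z$, then $\exists z'\,\theta(y,z')$ belongs to $\tp(a/M)$, so it holds in $M$ of some member of $Y$. Hence $p\cup\{\psi(y)\}$ is finitely satisfiable in $M$. Extend it to a complete type over $C$ that is finitely satisfiable in $M$, and realize this type in some $D\succ C$. We get an elementary embedding $\iota\colon A\to D$ over $M$ such that $D\vDash\psi(\iota(a))$ and $\tp(\iota(A)/C)$ is finitely satisfiable in $M$.

\emph{Amalgamating the fields.} Lemma~\ref{coheir} applies both to $A,C$ in $N^\U$ and to $\iota(A),C$ in $D$. By part (1), $\iota$ and the identity of $C$ extend to a field isomorphism from the compositum $AC\subseteq C^\U$ onto $\iota(A)C\subseteq D$. Identify these two fields. Then $D\vDash\psi(a)$, and by part (2),
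\begin{equation}\label{agree}
P_{N^\U}\cap(A+C)=P_A+P_C=P_D\cap(A+C).
\end{equation}
Let $K$ be a large algebraically closed field containing $N^\U$. Embed the field $D$ in $K$ over $AC$, sending a transcendence basis of $D$ over $AC$ to a set that is algebraically independent over $N^\U$. Every element of $D\cap N^\U$ is then algebraic over $AC$, so it lies in the elementary substructure $C^\U$ of $N^\U$. By \eqref{key}, it follows that $W\cap D=A+C$.

\emph{Amalgamating the submodules.} Put $Q=P_{N^\U}\cap W$ and $P_K=Q+P_D$. This makes $K$ a model of $\FR$. Since $W\cap D=A+C$, equation \eqref{agree} says that $Q\cap D=P_D\cap W$. As $Q\subseteq W$ and $P_D\subseteq D$, we get
\[
P_K\cap W=Q+(P_D\cap W)=Q,\qquad P_K\cap D=(Q\cap D)+P_D=P_D.
\]
Both $N$ and $B^\U$ are contained in $W$, so $N$, $B^\U$ and $D$ are substructures of $K$. Existential formulas pass to extensions, and therefore $K\vDash\phi(a)\land\psi(a)$.
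\end{proof}

\section{Classification}

\subsection{TP$_2$}

We use independent transcendentals for the parameters and for the realizations of the paths.

\begin{theorem}\label{tp2}
For every JEP-refinement $T$ of $\FR$, the formula $\phi(x;y,z)$ given by $yx+z\in P$ has TP$_2$ in $\EC(T)$.
\end{theorem}

\begin{proof}
The formula $y_1=y_2\land z_1-z_2\notin P$ is an inconsistency witness for $\phi$. Let $M$ be an existentially closed model of $T$. Let $K$ be the field of rational functions over $M$ in the variables $s$ and $t_\sigma$, for $\sigma\in\omega^\omega$, and put
\[
P_K=P_M+\sum_{i<\omega,\ \sigma\in\omega^\omega}R\cdot\bigl(s^it_\sigma+s^{\sigma(i)}\bigr).
\]
Comparing coefficients of the monomials $s^it_\sigma$ shows that $P_K\cap M[s]=P_M$. Thus $K$ is a model of $\FR$ extending $M$, and $s^j-s^k\notin P_K$ for $j\ne k$. Set $a_{i,j}=(s^i,s^j)$. The inconsistency witness holds of $a_{i,j},a_{i,k}$ for $j\ne k$, and $t_\sigma$ realizes $\{\phi(x;a_{i,\sigma(i)}):i<\omega\}$.

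Since $T$ is a JEP-refinement, $M$ is an existentially closed model of $\FR$. By Fact~\ref{ec}, $K$ embeds in an elementary extension of $M$, and hence in an existentially closed model of $T$. This model is an amalgamation base containing the array and all the $t_\sigma$.
\end{proof}

\subsection{NSOP$_1$}

The hypothesis of Proposition~\ref{amalgam} will come from counting branches. Given a tree $(a_\eta)_{\eta\in2^{<\omega}}$ and $\sigma\in2^\omega$, put
\[
X_\sigma=\{a_\eta:\eta\unlhd\sigma\},\qquad Y_\sigma=\{a_{\eta1}:\eta0\unlhd\sigma\}.
\]

\begin{lemma}\label{branch}
For every countable family $\mathcal{S}$ of sets there is $\sigma\in2^\omega$ such that each member of $\mathcal{S}$ containing $Y_\sigma$ meets $X_\sigma$.
\end{lemma}

\begin{proof}
Otherwise, choose for each $\sigma$ a set $S_\sigma\in\mathcal{S}$ that contains $Y_\sigma$ and is disjoint from $X_\sigma$. There are distinct $\sigma,\tau$ with $S_\sigma=S_\tau$, and we may assume that $\eta0\unlhd\sigma$ and $\eta1\unlhd\tau$ for some $\eta$. Then $a_{\eta1}\in Y_\sigma\cap X_\tau\subseteq S_\sigma\setminus S_\tau$, which is absurd.
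\end{proof}

\begin{theorem}\label{nsop1}
For every JEP-refinement $T$ of $\FR$, the category $\EC(T)$ is NSOP$_1$.
\end{theorem}

\begin{proof}
Suppose that $\phi$, $\psi$, $E$ and $(a_\eta)$ are as in Definition~\ref{trees}(2). Since $E$ is an amalgamation base, any finitely many branches are realized in a single model of $T$ extending $E$. By compactness and Fact~\ref{ec}, some existentially closed $N\vDash T$ extending $E$ realizes every branch. It is also an existentially closed model of $\FR$, and $\chi_{\phi,\psi}$ is an existential sentence that fails in $N$. Hence
\begin{equation}\label{never}
\text{no model of $\FR$ extending $N$ satisfies $\chi_{\phi,\psi}$.}
\end{equation}

We make no further use of $T$ or of existential closedness, and we may now assume that $R$ is countable. Indeed, by compactness $\lnot\chi_{\phi,\psi}$ follows from the diagram of $N$ and finitely many axioms of $\FR$. So \eqref{never} remains true when $R$ is replaced by the subring generated by the constants in these axioms and in $\phi,\psi$, and $N$ is replaced by its reduct.

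Take a countable $M\prec N$ containing the tree. Let $\sigma$ be given by Lemma~\ref{branch} for the family of sets definable in $M$ with parameters, and let $b$ be a tuple in $N$ realizing $\{\phi(x,a_{\sigma|j}):j<\omega\}$. Let $\V$ be a non-principal ultrafilter on $\omega$, and let $c$ be the class in $M^\V$ of the sequence $(a_{\sigma|j})_{j<\omega}$. If $\eta0\unlhd\sigma$, then $\psi(a_{\eta1},a_{\sigma|j})$ holds in $E$, and so in $N$, for all $j>|\eta|$. By \L o\'s's theorem, $N^\V$ therefore satisfies
\[
\phi(b,c),\qquad \phi(b,m)\ \text{ for all } m\in X_\sigma,\qquad \psi(m,c)\ \text{ for all } m\in Y_\sigma.
\]
The structures $M$, $B=N$ and $C=M^\V$ are elementary substructures of $N^\V$, and $B\cap C=M$. By the choice of $\sigma$, Proposition~\ref{amalgam} applies to the formulas $\phi(b,y)$ and $\psi(y,c)$. It gives a common solution $a$ in a model $K\vDash\FR$ extending $N^\V$. Then
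\[
K\vDash\psi(a,c)\land\phi(b,a)\land\phi(b,c),
\]
contradicting \eqref{never}.
\end{proof}

\begin{remark}
The same argument proves the theorem of \cite{HK} that existentially closed exponential fields are NSOP$_1$. Only the gluing in Proposition~\ref{amalgam} changes, and Lemma~\ref{coheir}(2) is not needed. The exponential maps of $N^\U$ and $D$ agree on $A$ and on $C$, hence on $W\cap D=A+C$. They therefore define a homomorphism $W+D\to K^\times$, which extends to the additive group of $K$ because $K^\times$ is divisible.
\end{remark}

\end{document}
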